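\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\norm}[1]{\Vert #1\Vert}

\begin{document}

\title[Sums of $S$-units are Rosenthal sets]{The Furstenberg set and sums of $S$-units are Rosenthal sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

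\begin{abstract}
A set $E$ of characters of a compact Abelian group is a Rosenthal set if every bounded measurable function with spectrum in $E$ is equal almost everywhere to a continuous function. We prove that the Furstenberg set $\{2^a3^b\colon a,b\geq 0\}$ is a Rosenthal set. More generally, so is the set of sums of at most $k$ elements of any finitely generated multiplicative group of algebraic numbers, and the corresponding space of continuous functions has the Schur property.

We then apply this to linear recurrence sequences and to orbits of commuting diagonalizable integer matrices. For integers composed of finitely many given primes we also obtain an analogue of Sidon's theorem: the Fourier series of a bounded function converges absolutely once it is grouped into smooth blocks of doubly exponential length. For the Furstenberg set, this length is optimal.
\end{abstract}
\maketitle

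\section{Introduction}

A classical theorem of Sidon states that a bounded function on the circle whose spectrum is a Hadamard sequence, such as $\{2^a\colon a\geq0\}$, has an absolutely convergent Fourier series. In particular, the function is continuous. In 1967 Rosenthal \cite{Ros} discovered that the second conclusion may hold without the first, and the spectra that force bounded functions to be continuous now bear his name. Lust-Piquard \cite{LP76} identified them as the sets $E$ for which the space $C_E$ has the Radon--Nikod\'ym property.

Deciding whether a given arithmetic set has this property is another matter. Rosenthal's examples, and those of Blei \cite{Bl72,Bl75}, are built from widely separated finite blocks or from sequences that converge in some compactification of $\Z$. In the opposite direction, Lust-Piquard \cite{LP89} used equidistribution to show that the primes and the squares are not Rosenthal sets. Thinness alone is not enough: Li \cite{Li} found $\Lambda(p)$-sets that are not Rosenthal sets.

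After $\{2^a\}$, the first set one would like to understand is
\[\cF=\{2^a3^b\colon a,b\geq 0\},\]
known as the Furstenberg set because of \cite{Fur}. It is not a Sidon set. It is a $\Lambda(p)$-set for every finite $p$ by a theorem of Gundy and Varopoulos \cite{GV}, and even a noncommutative $\Lambda(p)$-set, as Banks and Harcharras \cite{BH} deduced from the theory of $S$-unit equations. Fan, Queff\'elec and Queff\'elec \cite{FQQ} compared $\cF$ with a random set of the same growth. The random set is uniformly distributed in the sense of Hartman, so the method of \cite{LP89} shows that it is not a Rosenthal set. The set $\cF$ is not so distributed, and that method does not apply to it. Neither does Blei's convergence criterion, see Remarks \ref{rem:examples}. To our knowledge, it has remained undecided whether $\cF$ is a Rosenthal set.

We prove here that it is. The same holds for $\cF+\cF$, for $\cF-\cF$ and, in general, for the set of sums of at most $k$ elements of a finitely generated multiplicative group of algebraic numbers. Our main result, Theorem \ref{main}, even allows each summand to carry an arbitrary integral factor of small height.

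The proof has an analytic half and an arithmetic half. In Section \ref{sec:crit} we show that a set is Rosenthal if it can be covered by finitely many systems of independent blocks, with respect to each of which the whole set has bounded degree. The tools are Riesz products and polynomial extrapolation, and the criterion extends the idea behind Blei's sup-norm partitions \cite{Bl72}. In Sections \ref{sec:units} and \ref{sec:main} we construct such systems. The only deep result we quote is Evertse's theorem on sums of $S$-units \cite{Ev}. It rests on the Subspace Theorem, so our constants are not effective.

The final section is devoted to examples and to the analogue of Sidon's theorem.

\section{Notation}

The letter $\Gamma$ stands for a countable discrete Abelian group, written additively, and $G$ for its compact dual with normalized Haar measure. We put $\N=\{0,1,2,\dots\}$, $\T=\R/\Z$ and $e(x)=e^{2\pi i x}$. For $B\subseteq\Gamma$, we write $mB$ for the $m$-fold sum $B+\dots+B$.

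For $E\subseteq\Gamma$, the spaces $L^\infty_E(G)$ and $C_E(G)$ consist of those $f$ in $L^\infty(G)$, respectively $C(G)$, whose Fourier coefficients $\widehat f(\gamma)=\int f\overline\gamma$ vanish off $E$.

\begin{definition}
A set $E\subseteq\Gamma$ is a \emph{Rosenthal set} if $L^\infty_E(G)=C_E(G)$.
\end{definition}

A bounded operator is \emph{completely continuous} if it takes weakly null sequences to norm null sequences. A Banach space has the \emph{Schur property} if its identity operator is completely continuous.

Both the Rosenthal property of $E$ and the Schur property of $C_E(G)$ pass to subsets of $E$. If $E$ lies in a subgroup $\Gamma_0$ of $\Gamma$, functions with spectrum in $E$ factor through $G/\Gamma_0^\perp$. So neither property depends on the ambient group, and we often write just $C_E$.

Let $K$ be a number field of degree $d$. For a place $v$ of $K$ above $p\leq\infty$, we use the absolute value $|x|_v=|N_{K_v/\Q_p}(x)|_p^{1/d}$. These absolute values satisfy the triangle inequality and the product formula. The \emph{height} of a point $X=(x_0:\dots:x_n)$ of $\mathbb P^n(K)$ is
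\[h(X)=\sum_v\log\max_i|x_i|_v,\]
and $h(x)=h(1:x)$ for $x\in K$. We have $h(xy)\leq h(x)+h(y)$, and $h(x_i/x_j)\leq h(X)$ when $x_j\neq0$. Only finitely many elements of $K$ have height below a given bound. All this can be found in \cite[Chapter 1]{BG}.

We fix a finite set $S$ of places of $K$ containing the Archimedean ones, and put $s=|S|$. The ring of \emph{$S$-integers} is
\[\cO=\{x\in K\colon |x|_v\leq 1\text{ for all }v\notin S\}.\]
For nonzero $x\in\cO$ we define $\nu(x)=\sum_{v\in S}\log|x|_v$. By the product formula,
\begin{equation}\label{nu}
0\leq\nu(x)\leq h(x)=\sum_{v\in S}\max(\log|x|_v,0).
\end{equation}
The \emph{$S$-units}, that is, the invertible elements of $\cO$, are those with $\nu(x)=0$.

The case to keep in mind is $K=\Q$ and $S=P\cup\{\infty\}$, with $P$ a finite set of primes. For a nonzero integer $n$ we then have $h(n)=\log|n|$, and $\nu(n)$ is the logarithm of the largest divisor of $n$ having no prime factor in $P$.

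\section{A criterion for Rosenthal sets}\label{sec:crit}

We first look at a model situation in which the blocks are truly independent. Let $(C_j)_{j\in\N}$ be finite subsets of $\Gamma$ containing $0$, and let $\Omega=G^{\N}$. We denote by $\Lambda_k$ the set of characters
\[x\longmapsto\prod_j\xi_j(x_j)\]
of $\Omega$ such that $\xi_j\in C_j$ for every $j$ and at most $k$ of the $\xi_j$ are nonzero. For $I\subseteq\N$, let $\E_I$ be the conditional expectation onto the coordinates in $I$. It keeps the characters supported in $I$ and annihilates the others.

The next lemma is close to Lust's results on injective tensor products \cite{Lu75}. We include a proof.

\begin{lemma}\label{model}
Let $k\in\N$.
\begin{enumerate}
\item If $\Phi\in L^\infty_{\Lambda_k}(\Omega)$ has mean zero and $I_1,I_2,\dots$ are disjoint finite subsets of $\N$, then
\[\sum_r\norm{\E_{I_r}\Phi}_\infty\leq 8k^2\norm{\Phi}_\infty.\]
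\item $\Lambda_k$ is a Rosenthal set.
\item $C_{\Lambda_k}(\Omega)$ has the Schur property.
\end{enumerate}
\end{lemma}

\begin{proof}
For finite $I$, the function $\E_I\Phi$ is a trigonometric polynomial. Since the $I_r$ are disjoint, there is a single point $x\in\Omega$ at which all the functions $|\E_{I_r}\Phi|$ attain their maxima. Put $c_r=\E_{I_r}\Phi(x)$.

Fix a finite set $F$ of indices and $t\in[0,1]$. Retain each $r\in F$ independently with probability $t$, let $J$ be the union of the retained sets $I_r$, and let $p(t)$ be the expected value of $\E_J\Phi(x)$. A character whose support lies in $\bigcup_{r\in F}I_r$ and meets exactly $l$ of these sets survives with probability $t^l$. Hence $p$ is a polynomial of degree at most $k$, bounded by $\norm\Phi_\infty$ on $[0,1]$, and $p'(0)=\sum_{r\in F}c_r$. Markov's inequality for polynomials gives
\[\Big|\sum_{r\in F}c_r\Big|\leq 2k^2\norm\Phi_\infty.\]
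Choosing $F$ according to the signs of the real and imaginary parts of the $c_r$, we obtain (i).

We prove (ii) and (iii) by induction on $k$, the case $k=0$ being trivial. Write $\E_{\geq n}$ for $\E_{[n,\infty)}$. For $\Phi\in L^\infty_{\Lambda_k}(\Omega)$, sorting the characters by their first nonzero entry gives
\begin{equation}\label{head}
\Phi-\E_{\geq n}\Phi=\sum_{i<n}\ \sum_{\xi\in C_i\setminus\{0\}}\xi(x_i)\,\Phi_{i,\xi},
\qquad \Phi_{i,\xi}=\E_{\geq i+1}\big(\overline{\xi(x_i)}\,\Phi\big).
\end{equation}
This is a finite sum, and each map $\Phi\mapsto\Phi_{i,\xi}$ is a contraction into $L^\infty_{\Lambda_{k-1}}(\Omega)$. So $\Phi-\E_{\geq n}\Phi$ is continuous by the induction hypothesis.

To prove (ii) we may assume that $\Phi$ has mean zero. The norms
\[\norm{\E_{\geq n}\Phi}_\infty=\sup_{m\geq n}\norm{\E_{[n,m]}\Phi}_\infty\]
are nonincreasing in $n$. If their limit were positive, we could choose infinitely many disjoint intervals violating (i). The limit is therefore zero, and $\Phi$ is a uniform limit of continuous functions.

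For (iii), suppose that $(\Phi_r)$ is weakly null and $\norm{\Phi_r}_\infty=1$. By \eqref{head} and the induction hypothesis, $\norm{\Phi_r-\E_{\geq n}\Phi_r}_\infty\to0$ as $r\to\infty$, for each $n$. By continuity, $\E_{[0,m]}\Phi_r\to\Phi_r$ uniformly as $m\to\infty$, for each $r$. After passing to a subsequence, we thus find disjoint finite intervals $I_r$ with $\norm{\Phi_r-\E_{I_r}\Phi_r}_\infty<1/4$. At a point $x$ where all the functions $|\E_{I_r}\Phi_r|$ attain their maxima, we have $|\Phi_r(x)|\geq1/2$ for every $r$. This is impossible for a weakly null sequence.
\end{proof}

The following definition describes when part of a set $E$ can be transferred to this model.

\begin{definition}\label{adapted}
Let $E\subseteq\Gamma$. A sequence $(B_j)_{j\in\N}$ of finite symmetric subsets of $\Gamma$ containing $0$ is \emph{adapted to $E$} if there are constants $D$ and $k$ such that, for all $n$ and all $\xi_j\in4B_j$ $(0\leq j\leq n)$,
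\begin{itemize}
\item[(a)] $|2B_n|\leq D|B_n|$;
\item[(b)] if $\xi_0+\dots+\xi_n=0$, then every $\xi_j$ is zero;
\item[(c)] if $\xi_0+\dots+\xi_n\in E$, then at most $k$ of the $\xi_j$ are nonzero.
\end{itemize}
We say that the sequence \emph{covers} $\gamma\in\Gamma$ if $\gamma\in B_0+\dots+B_n$ for some $n$.
\end{definition}

\begin{proposition}\label{transfer}
Let $(B_j)$ be adapted to $E$. There are trigonometric polynomials $V_j$, with $\widehat{V_j}=1$ on $B_j$ and $\norm{V_j}_1\leq\sqrt D$, having the following properties.
\begin{enumerate}
\item For every $f\in L^\infty_E(G)$, the sequence $f*(V_0V_1\cdots V_n)$ converges uniformly to a function $Tf\in C_E(G)$.
\item The operator $T$ is a completely continuous Fourier multiplier on $L^\infty_E(G)$. Its symbol equals $1$ at every $\gamma\in E$ covered by $(B_j)$.
\item There is a constant $C$ such that $\sum_j\norm{f*V_j}_\infty\leq C\norm f_\infty$ for every $f\in L^\infty_E(G)$ of mean zero.
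\end{enumerate}
\end{proposition}

\begin{proof}
Consider the real polynomials $g_j=\sum_{\gamma\in B_j}\gamma$ and $g_j'=\sum_{\gamma\in2B_j}\gamma$, and the de la Vall\'ee Poussin kernel
\[V_j=\frac{g_jg_j'}{|B_j|}.\]
Its spectrum lies in $3B_j$ and $\widehat{V_j}=1$ on $B_j$. The Cauchy--Schwarz inequality and (a) give $\norm{V_j}_1\leq\sqrt D$.

The kernel $V_j$ need not be positive, but it lies on a line through two positive kernels. Indeed, put $Z_j=(g_j'-g_j)^2/(4|B_j|)$. Then $Z_j\geq0$, $\int Z_j\leq D$, and
\[V_j+Z_j=\frac{(g_j'+g_j)^2}{4|B_j|}\geq0.\]
It follows that
\[U_{j,0}=1+\frac1D\Big(Z_j-\int Z_j\Big)\quad\text{and}\quad U_{j,1}=\frac{V_j+DU_{j,0}}{1+D}\]
are nonnegative, have mean one and have spectrum in $4B_j$. If we set $U_{j,t}=(1-t)U_{j,0}+tU_{j,1}$ for $t\in\R$, then $U_{j,1+D}=V_j$.

Let $f\in L^\infty_E(G)$, $n\in\N$ and $x\in\Omega$, and define
\begin{equation}\label{poly}
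\begin{split}
p(t)&=\int_G f(y)\prod_{j\leq n}U_{j,t}(x_j-y)\,dy\\
&=\sum_{\xi_0\in4B_0,\dots,\xi_n\in4B_n}\widehat f(\xi_0+\dots+\xi_n)\prod_{j\leq n}\widehat{U_{j,t}}(\xi_j)\,\xi_j(x_j).
\end{split}
\end{equation}
Each $\widehat{U_{j,t}}(\xi_j)$ is an affine function of $t$, and it equals $1$ when $\xi_j=0$. So (c) shows that $p$ is a polynomial of degree at most $k$. For $t\in[0,1]$, the product under the integral is nonnegative and, by (b), has integral one. Thus $|p|\leq\norm f_\infty$ on $[0,1]$. Lagrange interpolation at $k+1$ fixed points of $[0,1]$ now yields
\[|p(1+D)|\leq M\norm f_\infty,\]
where $M$ depends only on $k$ and $D$.

In other words, the functions
\[\Phi_n(x)=\int_Gf(y)\prod_{j\leq n}V_j(x_j-y)\,dy\qquad(x\in\Omega)\]
are bounded by $M\norm f_\infty$. They form a martingale because $\int V_j=1$. By \eqref{poly} and (c), their spectra lie in the set $\Lambda_k$ associated with $C_j=4B_j$. Hence $\Phi_n=\E_{[0,n]}\Phi$ for a function $\Phi\in L^\infty_{\Lambda_k}(\Omega)$ that depends linearly on $f$ and satisfies $\norm\Phi_\infty\leq M\norm f_\infty$.

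By Lemma \ref{model}(ii), $\Phi$ is continuous, so $\Phi_n\to\Phi$ uniformly on $\Omega$. Since
\[\Phi_n(z,z,\dots)=f*(V_0\cdots V_n)(z)\qquad(z\in G),\]
Statement (i) holds with $Tf(z)=\Phi(z,z,\dots)$.

The operator $T$ is a pointwise limit of multipliers, hence a multiplier. It factors through $C_{\Lambda_k}(\Omega)$, so it is completely continuous by Lemma \ref{model}(iii). Let $\gamma=b_0+\dots+b_n$ with $b_j\in B_j$. By (b), this is the only representation of $\gamma$ in $3B_0+\dots+3B_n$. The coefficient of $V_0\cdots V_n$ at $\gamma$ is therefore $\prod_j\widehat{V_j}(b_j)=1$. The same holds for all larger $n$, and (ii) follows.

Finally, $\int\Phi=\int f$ and $\E_{\{j\}}\Phi(x)=f*V_j(x_j)$. So (iii) follows from Lemma \ref{model}(i).
\end{proof}

\begin{theorem}\label{criterion}
Let $E\subseteq\Gamma$. Suppose that there are finitely many sequences, each adapted to $E$, such that every element of $E$ is covered by one of them. Then $E$ is a Rosenthal set and $C_E(G)$ has the Schur property.
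\end{theorem}

\begin{proof}
Let $T_1,\dots,T_m$ be the operators that Proposition \ref{transfer} associates with these sequences. At each point of $E$, one of their symbols equals $1$. Hence
\[(\mathrm{Id}-T_1)\cdots(\mathrm{Id}-T_m)=0\quad\text{on }L^\infty_E(G).\]
Expanding this product, we write the identity of $L^\infty_E(G)$ as a linear combination of nonempty products of the $T_i$. Each such product is completely continuous and takes its values in $C_E(G)$.
\end{proof}

\section{Additive relations between almost units}\label{sec:units}

From now on $\Gamma$ is the additive group of $\cO$. The blocks we shall use consist of sums of elements that are close to being $S$-units, and it costs nothing to allow such elements in the set $E$ as well.

\begin{definition}
For $\delta>0$ and $A\geq0$, we put
\[W(\delta,A)=\{w\in\cO\setminus\{0\}\colon\nu(w)\leq\delta h(w)+A\}.\]
\end{definition}

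This set contains all the $S$-units. It also contains any given finite subset of $\cO\setminus\{0\}$ when $A$ is large enough.

The following is the case of Evertse's theorem that we need. Closely related results were obtained independently by van der Poorten and Schlickewei \cite{PS}.

\begin{theorem}[Theorem 1 of \cite{Ev}]\label{evertse}
Let $n\geq1$. Only finitely many points $X\in\mathbb P^n(K)$ have homogeneous coordinates $x_0,\dots,x_n\in\cO$ such that $x_0+\dots+x_n=0$, no proper nonempty subsum of $x_0+\dots+x_n$ vanishes, and
\[\nu(x_0)+\dots+\nu(x_n)\leq\tfrac12h(X).\]
\end{theorem}

We use it to split a relation into a part of large height and a part of small height.

\begin{lemma}\label{separation}
Let $k\geq1$, $\varepsilon=1/(60k)$, $0<\delta\leq\varepsilon$ and $A\geq0$. There is $R_0>0$ such that the following holds for every $R\geq R_0$. Suppose that
\[w_1+\dots+w_l=\zeta_1+\dots+\zeta_r+\eta,\qquad 0\leq l,r\leq k,\]
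where $w_i\in W(\delta,A)$, $\zeta_i\in\cO\setminus\{0\}$, $\eta\in\cO$, and
\[\nu(\zeta_i)\leq4\varepsilon R,\qquad h(\zeta_i)\geq R/2,\qquad h(\eta)\leq\varepsilon R.\]
Then $\eta=\sum_{i\in I}w_i$ for some, possibly empty, set $I\subseteq\{1,\dots,l\}$.
\end{lemma}

\begin{proof}
We may assume that $\eta\neq0$ and $R\geq A/\varepsilon$. Among the vanishing subsums of
\[\eta+\zeta_1+\dots+\zeta_r-w_1-\dots-w_l\]
that contain $\eta$, choose one with the fewest terms. It has at least two terms. It has no proper nonempty vanishing subsum, since either that subsum or its complement would contain $\eta$. Let $X$ be the projective point whose coordinates are its terms. It is enough to show that no $\zeta_i$ is among them when $R$ is large.

Every term $x$ of the chosen subsum satisfies
\[h(x)\leq h(x/\eta)+h(\eta)\leq h(X)+\varepsilon R.\]
If some $\zeta_i$ occurs, this gives $h(X)\geq R/4$. For each $w_i$ that occurs, it gives
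\[\nu(w_i)\leq\delta h(w_i)+A\leq\varepsilon h(X)+2\varepsilon R.\]
Also $\nu(\eta)\leq\varepsilon R$ by \eqref{nu}. The sum of $\nu$ over the coordinates of $X$ is therefore at most
\[(1+6k)\varepsilon R+k\varepsilon h(X)\leq29k\varepsilon\,h(X)\leq\tfrac12h(X).\]
By Theorem \ref{evertse}, applied for each $n\leq2k$, the point $X$ belongs to a finite set that does not depend on $R$. This contradicts $h(X)\geq R/4$ when $R$ is large.
\end{proof}

We next introduce the sets from which the blocks will be assembled. For $y=(y_v)\in\R^S$, define the \emph{box}
\[B(y)=\{\xi\in\cO\colon|\xi|_v\leq e^{y_v}\text{ for all }v\in S\},\]
and put
\[\sigma(y)=\sum_{v\in S}y_v,\qquad\sigma^+(y)=\sum_{v\in S}\max(y_v,0).\]
The vector of $\R^S$ with all entries equal to one is denoted by $\mathbf 1$.

\begin{lemma}\label{boxes}
Let $y\in\R^S$.
\begin{enumerate}
\item The box $B(y)$ is finite, symmetric and contains $0$. Moreover, $mB(y)\subseteq B(y+(\log m)\mathbf 1)$ for $m\geq1$.
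\item The set $2B(y)$ is covered by $36^d$ translates of $B(y)$.
\item Every nonzero $\xi\in B(y)$ satisfies $\nu(\xi)\leq\sigma(y)$ and $h(\xi)\geq\sigma^+(y)-\sigma(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Elements of $B(y)$ have height at most $\sigma^+(y)$, so there are finitely many of them. The rest of (i) is clear from the triangle inequality.

At the non-Archimedean places, elements of $2B(y)$ and their differences satisfy the inequalities that define $B(y)$. At an Archimedean place, the defining inequality says that the image of $\xi$ under a complex embedding lies in a disc centred at $0$, of radius $\tau$ say. The disc of radius $2\tau$ is covered by $36$ squares of diameter less than $\tau$. As there are at most $d$ Archimedean places, we can divide $2B(y)$ into at most $36^d$ classes so that any two elements of one class differ by an element of $B(y)$. This proves (ii).

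For (iii), the numbers $y_v-\log|\xi|_v$ are nonnegative and add up to $\sigma(y)-\nu(\xi)$. This gives the first inequality. By \eqref{nu}, it also gives $\sigma^+(y)-h(\xi)\leq\sigma(y)-\nu(\xi)\leq\sigma(y)$.
\end{proof}

\section{The Rosenthal property}\label{sec:main}

We are now in a position to prove the main result.

\begin{theorem}\label{main}
Let $K$ be a number field, let $S$ be a finite set of places of $K$ containing the Archimedean ones, and let $k\geq1$. There is $\delta>0$, depending only on $k$ and $|S|$, such that for every $A\geq0$ the set
\[E=\{w_1+\dots+w_l\colon 0\leq l\leq k,\ w_i\in W(\delta,A)\}\]
is a Rosenthal set and $C_E$ has the Schur property.
\end{theorem}

\begin{proof}
Put
\[\varepsilon=\frac1{60k},\qquad Q=\frac{3s}{\varepsilon},\qquad\delta=\varepsilon Q^{-k}.\]
Given $A$, let $R_0$ be as in Lemma \ref{separation} and fix
\[\rho\geq\max\Big\{R_0,\ \frac A\varepsilon,\ \frac{s\log4}{\varepsilon},\ \log(4k)\Big\}.\]
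The set
\[Y=\Big\{y\in\frac{\varepsilon}{s}\Z^S\colon\ 0\leq\sigma(y)\leq3\varepsilon,\ \ 1\leq\sigma^+(y)\leq2Q^k\Big\}\]
is finite, since all entries of its elements lie in $[-2Q^k,2Q^k]$.

By a \emph{pattern} we mean a list $\pi=(a;y_1,\dots,y_r)$ with $a,r\in\{0,\dots,k\}$ and $y_i\in Y$. There are finitely many patterns. With each of them we associate the scales
\[\rho_j=Q^{a+(k+1)j}\rho\qquad(j\in\N)\]
and the blocks
\[B_0=kB(Q^k\rho_0\mathbf 1),\qquad B_j=B(\rho_jy_1)+\dots+B(\rho_jy_r)\quad(j\geq1),\]
an empty sum being $\{0\}$. We check that these sequences satisfy the hypotheses of Theorem \ref{criterion}.

\medskip
\emph{Every element of $E$ is covered.} Let $\gamma=w_1+\dots+w_l\in E$. Consider the intervals $[Q^k\rho_j,\rho_{j+1})$, $j\in\N$. They have the form $[Q^i\rho,Q^{i+1}\rho)$ with $i\equiv a+k\pmod{k+1}$, so the intervals arising from different values of $a$ are disjoint. Since $l\leq k$, we can choose $a$ so that none of the heights $h(w_i)$ lies in any of its intervals.

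If $h(w_i)<Q^k\rho_0$, then $w_i\in B(Q^k\rho_0\mathbf 1)$. The sum of all such terms thus belongs to $B_0$.

Any other term $w$ satisfies $\rho_j\leq h(w)<Q^k\rho_j$ for some $j\geq1$. Define $y\in\R^S$ by rounding each $\rho_j^{-1}\log|w|_v$ up to a multiple of $\varepsilon/s$. Then $w\in B(\rho_jy)$, and
\[0\leq\sigma(y)\leq\frac{\nu(w)}{\rho_j}+\varepsilon\leq\delta Q^k+\frac A{\rho_j}+\varepsilon\leq3\varepsilon,
\qquad 1\leq\sigma^+(y)\leq Q^k+\varepsilon.\]
So $y\in Y$. Form a pattern from $a$ and these vectors, listing one vector for each such term, with repetitions if necessary. Because every box contains $0$, the corresponding sequence covers $\gamma$.

\medskip
\emph{Every pattern gives a sequence adapted to $E$.} Each $B_j$ is a sum of at most $k$ boxes. So Lemma \ref{boxes}(ii) gives condition (a) of Definition \ref{adapted} with $D=36^{dk}$.

Conditions (b) and (c) will follow from this claim: \emph{if $0\leq l\leq k$ and
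\begin{equation}\label{relation}
w_1+\dots+w_l=\xi_0+\dots+\xi_n,\qquad w_i\in W(\delta,A),\quad\xi_j\in4B_j,
\end{equation}
then at most $l$ of $\xi_1,\dots,\xi_n$ are nonzero.}

To prove the claim we may assume that $n\geq1$ and $\xi_n\neq0$. Put $\eta=\xi_0+\dots+\xi_{n-1}$. This is a sum of at most $4kn$ elements of $B(2Q^k\rho_{n-1}\mathbf 1)$. Since $\log(4kn)\leq n\rho\leq\rho_{n-1}$, it belongs to $B(3Q^k\rho_{n-1}\mathbf 1)$. Hence
\[h(\eta)\leq3sQ^k\rho_{n-1}=\frac{3s}{Q}\rho_n=\varepsilon\rho_n.\]
On the other hand, $\xi_n$ is a sum of at most $k$ nonzero elements $\zeta$, each lying in a box $B(y')$ with $y'=\rho_ny+(\log4)\mathbf 1$ and $y\in Y$. Here $\sigma(y')\leq4\varepsilon\rho_n$ and $\sigma^+(y')\geq\rho_n$. By Lemma \ref{boxes}(iii),
\[\nu(\zeta)\leq4\varepsilon\rho_n\quad\text{and}\quad h(\zeta)\geq\rho_n/2.\]

Lemma \ref{separation}, with $R=\rho_n$, now gives
\[\xi_0+\dots+\xi_{n-1}=\sum_{i\in I}w_i\]
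for some $I\subseteq\{1,\dots,l\}$. As $\xi_n\neq0$, the set $I$ is a proper subset of $\{1,\dots,l\}$. For $l=0$ this is impossible, which proves the claim in that case. For $l\geq1$ we have reached a relation of the form \eqref{relation} with fewer than $l$ terms on the left, and the claim follows by induction on $l$.

Taking $l=0$ in the claim, we see that $\xi_0+\dots+\xi_n=0$ forces $\xi_1=\dots=\xi_n=0$, and then $\xi_0=0$. This is (b). The general case gives (c), with $k+1$ in place of $k$. Theorem \ref{criterion} completes the proof.
\end{proof}

\begin{remark}\label{single}
When $k=1$, the covering argument gives more precise information, which we shall need below. Every $w\in W(\delta,A)$ with $h(w)\geq Q^2\rho$ belongs to a single block $B_j$, $j\geq1$, of some pattern for which $\rho_j\leq h(w)<Q\rho_j$.
\end{remark}

\section{Concrete examples}

We now specialize Theorem \ref{main} to subsets of $\Z$ and $\Z^m$, and then return to Sidon's theorem.

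\subsection{Finitely generated multiplicative groups}

\begin{corollary}\label{groups}
Let $U$ be a finitely generated multiplicative group of algebraic numbers and let $k\geq1$. If every element of $E$ is a sum of at most $k$ elements of $U$, then $E$ is a Rosenthal set and $C_E$ has the Schur property.
\end{corollary}

\begin{proof}
Choose $K$ and $S$ so that the generators of $U$ are $S$-units of $K$. Then $U\subseteq W(\delta,0)$ for every $\delta>0$.
\end{proof}

For a finite set $P$ of primes, let $\cF_P$ be the set of nonzero integers all of whose prime factors lie in $P$. We apply Corollary \ref{groups} to the group generated by $P$ and $-1$.

\begin{corollary}
For every finite set $P$ of primes and every $k\geq1$, the $k$-fold sum $\cF_P+\dots+\cF_P$ is a Rosenthal set. In particular, every $f\in L^\infty(\T)$ with spectrum in $\{2^a3^b\colon a,b\geq0\}$ is equal almost everywhere to a continuous function.
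\end{corollary}

\begin{remarks}\label{rem:examples}~
\begin{enumerate}
\item Blei's criterion \cite{Bl75} applies to sets having a single limit point in some compact group in which $\Z$ is densely embedded. The closure of $\cF$ in any such group is uncountable. If the group has a character of infinite order, this follows from Furstenberg's theorem \cite{Fur} that $\cF x$ is dense in $\T$ for irrational $x$. Otherwise the group is an infinite quotient of the ring $\prod_p\Z_p$. It then has an infinite quotient ring in which $2$ or $3$ is invertible, and the powers of that element are dense in an infinite compact group of units.

\item The sets in Theorem \ref{main} can be much larger than $\cF$. For $K=\Q$ and $2\in S$, the set $W(\delta,0)$ contains $2^am$ whenever $1\leq m\leq2^{\delta a}$. It therefore contains arbitrarily long arithmetic progressions, and is not a $\Lambda(1)$-set \cite{Rud}.

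\item The number $\delta$ has to depend on $k$. Let $K=\Q$, $S=\{2,3,\infty\}$ and $\delta>0$, and fix an integer $r>1/\delta$. Let $q$ be a large power of $3$, and let $p$ be the power of $2$ with $q<p<2q$. Given $n\in\Z$, we can solve successively modulo $p,p^2,\dots,p^r$ to write
\[n=\sum_{i=0}^rm_ip^iq^{r-i},\qquad 0\leq m_0,\dots,m_{r-1}<p.\]
If $q$ is large enough, then $|m_r|\leq(r+1)p$, and each nonzero term lies in $W(\delta,0)$. So every integer is a sum of at most $r+1$ elements of $W(\delta,0)$.
\end{enumerate}
\end{remarks}

\subsection{Recurrence sequences and orbits}

The next corollary does not require a dominant root.

\begin{corollary}
Let $(u_n)$ be a sequence of integers satisfying a linear recurrence with rational coefficients. Suppose that no root of unity is a multiple root of the characteristic polynomial. Then $\{u_n\colon n\in\N\}$ is a Rosenthal set.
\end{corollary}

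\begin{proof}
For large $n$ we have $u_n=\sum_{i=1}^kp_i(n)\alpha_i^n$, where the $\alpha_i$ are the nonzero roots and the $p_i$ are polynomials with algebraic coefficients. Choose $K$ and $S$ so that the $\alpha_i$ are $S$-units and the coefficients are $S$-integers, and let $\delta$ be given by Theorem \ref{main}.

If $\alpha_i$ is a root of unity, then $p_i$ is constant and $p_i(n)\alpha_i^n$ takes finitely many values. Otherwise $h(\alpha_i)>0$ by Kronecker's theorem, and a nonzero term $w=p_i(n)\alpha_i^n$ satisfies
\[\nu(w)=\nu(p_i(n))=O(\log n),\qquad h(w)\geq nh(\alpha_i)-O(\log n).\]
So, for a suitable $A$, the set $W(\delta,A)$ contains all the nonzero terms, as well as the finitely many nonzero initial values of $(u_n)$. Theorem \ref{main} applies.
\end{proof}

\begin{corollary}
Let $M_1,\dots,M_r$ be commuting nonsingular $m\times m$ integer matrices that are diagonalizable over $\mathbb C$, and let $\gamma\in\Z^m$. Then
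\[\{M_1^{n_1}\cdots M_r^{n_r}\gamma\colon n_1,\dots,n_r\in\N\}\]
is a Rosenthal subset of $\Z^m$.
\end{corollary}

\begin{proof}
Write $\gamma$ as a sum of at most $m$ common eigenvectors $\gamma_i$ with algebraic entries. Let $\lambda$ be a linear form whose coefficients are algebraic and linearly independent over $\Q$. Then $\lambda$ embeds $\Z^m$ in the additive group of algebraic numbers. It sends each point of the orbit to a sum of at most $m$ elements of the group generated by the eigenvalues and the nonzero numbers $\lambda(\gamma_i)$. Corollary \ref{groups} applies.
\end{proof}

\subsection{An analogue of Sidon's theorem}

Let $\mathcal V_N$ be the usual de la Vall\'ee Poussin kernel on $\T$. Its Fourier transform equals $1$ on $[-N,N]$, vanishes off $(-2N,2N)$ and is affine in between, and $\norm{\mathcal V_N}_1\leq3$. Given positive integers $(N_m)_{m\in\N}$ with $N_{m+1}\geq2N_m$, we put
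\[\Delta_0f=f*\mathcal V_{N_0},\qquad\Delta_mf=f*(\mathcal V_{N_m}-\mathcal V_{N_{m-1}})\quad(m\geq1).\]
For functions with spectrum in $\{2^a\}$, Sidon's theorem says that $\sum_m\norm{\Delta_mf}_\infty\leq C\norm f_\infty$ when $N_m=2^m$. With several primes, one more exponential is needed.

\begin{theorem}\label{sidon}
Let $P$ be a finite set of primes and let $N_m=2^{2^m}$. There is a constant $C$ such that every $f\in L^\infty_{\cF_P}(\T)$ satisfies
\[\norm f_\infty\leq\sum_m\norm{\Delta_mf}_\infty\leq C\norm f_\infty.\]
\end{theorem}

\begin{proof}
Only the second inequality needs proof. We use the construction of Theorem \ref{main} with $K=\Q$, $S=P\cup\{\infty\}$, $k=1$ and $A=0$. Let $\rho_j^\pi$ be the scales of the pattern $\pi$, and let $V_j^\pi$ be the kernels given by Proposition \ref{transfer}. Since $f$ has mean zero and there are finitely many patterns,
\begin{equation}\label{ell1}
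\sum_\pi\sum_j\norm{f*V_j^\pi}_\infty\leq C_1\norm f_\infty.
\end{equation}

For $m\geq1$, the integers in the spectrum of $\Delta_mf$ have heights in the interval $H_m=(2^{m-1}\log2,\,2^{m+1}\log2)$. Let $J_m$ be the set of pairs $(\pi,j)$ for which $[\rho_j^\pi,Q\rho_j^\pi)$ meets $H_m$. As the scales grow geometrically, the sets $J_m$ have bounded cardinality, and each pair belongs to a bounded number of them.

Suppose that $2^{m-1}\log 2\geq Q^2\rho$, and let $L_1,\dots,L_t$ be the operators of convolution by the kernels $V_j^\pi$ with $(\pi,j)\in J_m$. By Remark \ref{single}, at each point of the spectrum of $\Delta_mf$ one of their symbols equals $1$. Therefore
\[\Delta_mf=\Delta_m\Big(f-\prod_{i\leq t}(\mathrm{Id}-L_i)f\Big)=\sum_{i\leq t}\Delta_m\prod_{i'<i}(\mathrm{Id}-L_{i'})\,L_if.\]
All the kernels involved are bounded in $L^1$, so
\[\norm{\Delta_mf}_\infty\leq C_2\sum_{(\pi,j)\in J_m}\norm{f*V_j^\pi}_\infty.\]
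We sum over these $m$ and use \eqref{ell1}. Each of the finitely many remaining terms is at most $6\norm f_\infty$.
\end{proof}

In Theorem \ref{sidon} the sequence $\log N_m$ grows geometrically. We finish by showing that slower growth does not suffice, already for the Furstenberg set.

\begin{proposition}
If $\log N_{m+1}/\log N_m\to1$, then there is $f\in C_\cF(\T)$ with $\sum_m\norm{\Delta_mf}_\infty=\infty$.
\end{proposition}

\begin{proof}
Let $(z_{ab})_{0\leq a,b<L}$ be independent random variables, uniformly distributed on the unit circle. Given scalars $c_{ab}$, put
\[g_a(x)=\sum_{b<L}z_{ab}c_{ab}\,e(2^a3^bx),\qquad g=\sum_{a<L}g_a.\]
We first show that, for an absolute constant $c>0$,
\begin{equation}\label{rows}
\E\norm g_\infty\geq c\sum_a\Big(\sum_b|c_{ab}|^2\Big)^{1/2}.
\end{equation}
Translation by $2^{-a-1}$ changes the sign of $g_a$ and fixes $g_{a'}$ for $a'>a$. Starting from $x_L=0$, choose $x_a\in\{x_{a+1},\,x_{a+1}+2^{-a-1}\}$ for $a=L-1,\dots,0$ so that $\operatorname{Re}g_a(x_a)\geq0$. Then
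\[\operatorname{Re}g(x_0)=\sum_a|\operatorname{Re}g_a(x_{a+1})|.\]
The point $x_{a+1}$ depends only on the variables $z_{a'b}$ with $a'>a$. So \eqref{rows} follows from Khintchine's inequality, applied conditionally on these variables.

Now let $f_L=\sum_{a,b<L}z_{ab}\,e(2^a3^bx)$. This polynomial has $L^2$ terms and degree at most $6^L$. The Salem--Zygmund inequality \cite[Chapter 6]{Kah} gives $\E\norm{f_L}_\infty\leq CL^{3/2}$.

Let $\psi_m$ be the symbol of $\Delta_m$, so that $\psi_m\geq0$ and $\sum_m\psi_m=1$. Let $\kappa_L$ be the maximum, over $m$ and $a<L$, of the number of $b<L$ with $\psi_m(2^a3^b)\neq0$. For $m\geq1$ this number is at most $1+\log(2N_m/N_{m-1})$, and it is zero unless $N_{m-1}<6^L$. Our hypothesis thus implies $\kappa_L=o(L)$. By \eqref{rows} and the Cauchy--Schwarz inequality,
\[\E\sum_m\norm{\Delta_mf_L}_\infty\geq\frac{c}{\sqrt{\kappa_L}}\sum_m\sum_{a,b<L}\psi_m(2^a3^b)=\frac{cL^2}{\sqrt{\kappa_L}}.\]
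The ratio of this bound to $L^{3/2}$ tends to infinity. So $\sum_m\norm{\Delta_mf}_\infty$ is unbounded on the unit ball of $C_\cF(\T)$, and the uniform boundedness principle provides the required function.
\end{proof}

\end{document}
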